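\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\rho}{\varrho}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A prime plus a square: the exponent $17/33$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(X)$ count the positive integers up to $X$ that are not a prime
plus a square. Using the zero-free half-plane for Dirichlet
$L$-functions, we prove that $E(X)=O(X^{17/33})$. The same input
previously gave the exponent $11/20+\eps$. No exponent below $1/2$ is
possible.
\end{abstract}
\maketitle

\section{Introduction}

Hardy and Littlewood \cite{HL} predicted that, squares aside, only
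finitely many positive integers fail to have the form $p+k^2$ with $p$
prime and $k\geq0$. Let $E(X)$ be the number of $n\leq X$, squares
included, that are not of this form. Since $m^2=p+k^2$ forces $p=2m-1$,
we have $E(X)\geq(1-o(1))X^{1/2}$.

Br\"unner, Perelli and Pintz \cite{BPP} obtained a power saving for
$E(X)$, Li \cite{Li} the exponent $0.982$, and Zhao \cite{Zhao} the
exponent $4/5$. OpenAI \cite{OpenAI} has since proved the quasi-Riemann
hypothesis:
\begin{equation}\label{eq:Z}
 \text{no Dirichlet $L$-function has a zero with }\Re s>7/8.
\end{equation}
Pintz and Alth\"ofer \cite{PA} showed that \eqref{eq:Z} implies
$E(X)\ll X^{11/20+\eps}$. We also take \eqref{eq:Z} as an input, and
reduce the excess over $1/2$ from $1/20$ to $1/66$.

\begin{theorem}\label{thm:main}
We have $E(X)=O(X^{17/33})$.
\end{theorem}

Under GRH, Suzuki \cite{Suzuki} has
$E(X)\ll X^{1/2}(\log X)^{3/2}(\log\log X)^4$. The preprint \cite{Yu}
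reports a formal proof of GRH. We have not seen that proof and do not
use it. If it stands, Suzuki's bound is unconditional and is stronger
than Theorem~\ref{thm:main}.

We set up the circle method as in \cite{Zhao}. From \cite{PA} we take
the idea of splitting off the quadratic part of a character and of
combining pointwise with mean-square bounds. The exponent $11/20$ comes
from Heath-Brown's density theorem \cite{HBdensity}, which two changes
let us avoid. First, we sum over the exceptional set before estimating,
in the spirit of \cite{BKW}. Any power saving over the large sieve then
suffices. Second, we replace the primes by a minorant, as in Harman's
sieve \cite{Harman}. A relative of the identities of Linnik and
Heath-Brown \cite{HBidentity} writes $\Lambda$ as manageable sums plus
one nonnegative term. From that term we discard only the factorizations
for which the large sieve could be sharp. These are rigid enough for
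their measure to be bounded by hand.

The following notation is fixed throughout. Let $X$ be large, and put
\[
 \theta=\tfrac{16}{33},\qquad P=X^{\theta+\delta},\qquad z=X^{1/20},
\]
where $0<\delta\leq1/400$ is a small constant. An integer is
\emph{rough} if it has no prime factor below $z$. We write
$e(t)=\exp(2\pi it)$ and $\widehat b(\chi)=\sum_m b(m)\chi(m)$. A star
restricts a sum to reduced residues or to primitive characters, and
$\eps>0$ is arbitrarily small.

For a primitive character $\chi$ of conductor $r$, let $g(\chi)$ be the
product of the odd primes $p\,\Vert\,r$ at which the component of $\chi$
is the Legendre symbol. With $g=g(\chi)$ we have $\chi=(\cdot/g)\psi$,
where $\psi$ is primitive modulo $r/g$. For $Q\geq1$ let $\FF(g,Q)$ be
the set of primitive $\chi$ with $1<r\leq P$, $g(\chi)=g$ and
$Q\leq r/g<2Q$. Define the seminorm
\[
 \|b\|_{g,Q}=\sup\Bigl\{\Bigl|\sum_{\chi\in\FF(g,Q)}u_\chi\widehat b(\chi)\Bigr|:
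 \ |u_\chi|\leq Q^{-1/2},\ \sum_\chi|u_\chi|^2\leq1\Bigr\}.
\]

\begin{theorem}[The minorant]\label{thm:minorant}
If $\delta$ is small enough, then for all large $X$ there is a real
sequence $\rho$ such that
\begin{enumerate}
\item[(i)] $\rho$ is supported on the rough integers in $[X,2X]$,
 $\rho(m)\ll\log X$, and $\rho(m)\leq0$ unless $m$ is prime;
\item[(ii)] $\sum_m\rho(m)\geq X/20$;
\item[(iii)] $\|\rho\|_{g,Q}\ll X^{1-\delta}$, uniformly in $g$ and $Q$.
\end{enumerate}
\end{theorem}

For nonsquare $n$ put
\[
 R(n)=\sum_{k\geq1}2k\,\rho(n-k^2),\qquad
 \mathfrak S(n)=\prod_{p>2}\Bigl(1-\frac{(n/p)}{p-1}\Bigr).
\]

\begin{theorem}\label{thm:transfer}
Let $\rho$ satisfy {\rm(i)} and {\rm(iii)}. If $\EE$ is a set of
$Z\geq X^{17/33}$ nonsquares in $[3X,4X]$, then
\[
 \sum_{n\in\EE}R(n)=\sum_m\rho(m)\sum_{n\in\EE}\mathfrak S(n)
 +O(ZX^{1-\delta/3}).
\]
\end{theorem}

We use \eqref{eq:Z} only through two standard consequences. For
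nonprincipal $\chi$ modulo $q$, Littlewood's convexity argument and the
explicit formula give
\begin{gather}
 L(s,\chi)^{\pm1}\ll_\eps\bigl(q(2+|\Im s|)\bigr)^\eps
 \qquad(\Re s\geq9/10),\label{eq:L}\\
 \sum_{p\leq x}\chi(p)\log p\ll x^{7/8}\log^2(qx).\label{eq:PNT}
\end{gather}

Section 2 treats the minor and major arcs. Section 3 contains the
character sum estimates and measures the factorizations that they miss.
The theorems are proved in Section 4, and Section 5 explains what
remains open.

\textbf{AI Disclosure:} This paper was written by an AI system. Its
numerical bounds come from the closed forms displayed in Section 3 and
were not checked by computer.

\section{Set-up of the circle method}

In this section $\rho$, $\EE$ and $Z$ are as in
Theorem~\ref{thm:transfer}. Note that
\begin{equation}\label{eq:sizes}
 P\leq X^{0.488},\qquad P\leq X^{1/2}\leq ZX^{-1/66},\qquad
 PZ\geq X^{1+\delta}.
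\end{equation}
Put $S(\alpha)=\sum_m\rho(m)e(m\alpha)$ and
$G(a,q)=\sum_{x\bmod q}e(ax^2/q)$, so that $|G(a,q)|^2\leq2q$ when
$(a,q)=1$. Define
\[
 R_1(n)=\sum_{q\leq P}\ \sideset{}{^*}\sum_{a\bmod q}
 \frac{G(a,q)}q\,S(a/q)\,e(-an/q).
\]

\subsection{The minor arcs}

\begin{lemma}\label{lem:minor}
We have $\sum_{3X\leq n\leq4X}|R(n)-R_1(n)|^2\ll X^{3+\eps}/P$.
\end{lemma}

\begin{proof}
Fix $W\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,3]$. Put
$F(\beta)=\sum_hW(h/X)e(h\beta)$ and
\[
 T(\alpha)=\sum_{k\geq1}2kW(k^2/X)e(k^2\alpha),\quad
 T_1(\alpha)=\sum_{q\leq P}\ \sideset{}{^*}\sum_{a\bmod q}
 \frac{G(a,q)}qF\Bigl(\alpha-\frac aq\Bigr).
\]
For $3X\leq n\leq4X$, the $n$th Fourier coefficients of $TS$ and $T_1S$
are $R(n)$ and $R_1(n)$. By Parseval's identity it is enough to show
that $T-T_1\ll X^{1+\eps}P^{-1/2}$ everywhere. Let $Q_0=X^{1-\eps}/P$,
and recall that $F(\beta)\ll_AX(1+X\|\beta\|)^{-A}$.

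Suppose that $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq P$ and
$|\beta|\leq1/(qQ_0)$. Apply Poisson summation to $T$ in each class
modulo $q$, as in \cite[Lemma 2.1]{Zhao}. Since $|\beta|X^{1/2}=o(1/q)$
and $q\leq X^{0.488}$, the nonzero frequencies are negligible, and
$T(\alpha)=q^{-1}G(a,q)F(\beta)+O(1)$. The other fractions in $T_1$ lie
at distance at least $1/(2P^2)$ from $\alpha$. Hence $T-T_1\ll1$.

Any other $\alpha$ is at distance more than $X^{\eps-1}$ from all the
fractions in $T_1$, so $T_1(\alpha)\ll1$. Dirichlet's theorem gives
$|\alpha-a/q|\leq q^{-2}$ with $P<q\leq Q_0$. Weyl's inequality
\cite[Lemma 2.4]{Vaughan} and partial summation then give
$T(\alpha)\ll X^{1+\eps}P^{-1/2}$.
\end{proof}

\subsection{The major arcs}

For any character $\chi$ modulo $q$ put
\[
 D_\chi(n)=\frac1q\ \sideset{}{^*}\sum_{a\bmod q}\chi(a)G(a,q)e(-an/q),
 \qquad
 S_\chi=\sideset{}{^*}\sum_{a\bmod q}\bar\chi(a)S(a/q).
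\]
By orthogonality,
\begin{equation}\label{eq:expand}
 \sum_{n\in\EE}R_1(n)=\sum_{q\leq P}\frac1{\varphi(q)}
 \sum_{\chi\bmod q}S_\chi\sum_{n\in\EE}D_\chi(n).
\end{equation}
The large sieve \cite[Chapter 7]{IK} gives
\begin{equation}\label{eq:LS}
 \sum_{q\leq P}\frac1{\varphi(q)}\sum_{\chi\bmod q}|S_\chi|^2
 =\sum_{q\leq P}\ \sideset{}{^*}\sum_{a\bmod q}|S(a/q)|^2
 \ll X\sum_m|\rho(m)|^2.
\end{equation}
For the sum over $n$ we use a bound suited to sparse sets. Let $d_Q(h)$
be the number of $q\leq Q$ dividing $h$.

\begin{lemma}\label{lem:sparse}
For complex numbers $\gamma_n$ supported on $\EE$,
\begin{align*}
 \sum_{q\leq Q}\frac1{\varphi(q)}\sum_{\chi\bmod q}
 \Bigl|\sum_n\gamma_nD_\chi(n)\Bigr|^2
 &\leq2\sum_{n,n'}\gamma_n\bar\gamma_{n'}d_Q(n-n')\\
 &\ll Q\sum_n|\gamma_n|^2+X^\eps\Bigl(\sum_n|\gamma_n|\Bigr)^2.
\end{align*}
\end{lemma}

\begin{proof}
The term $q$ on the left is at most
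$(2/q)\sum_a^*|\sum_n\gamma_ne(-an/q)|^2$. Extend the sum to all
$a\bmod q$ and expand the square. Then use the divisor bound for
$n\neq n'$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\chi$ modulo $q=rs$ be induced by the primitive character $\chi^*$
modulo $r$.
\begin{enumerate}
\item[(a)] Suppose that a prime $p$ satisfies $p\mid s$ and $p^2\mid q$.
 Then only multiples $m$ of $p$ contribute to $S_\chi$. If $p$ is odd,
 then $D_\chi(n)=0$ unless $p\mid n$.
\item[(b)] If there is no such prime, then $s$ is squarefree and coprime
 to $r$. For even $s$ we have $D_\chi=0$, and for odd $s$ we have
 $D_\chi(n)=\chi^*(s)(n/s)D_{\chi^*}(n)$. If $s<z$, then
 $S_\chi=\overline{\chi^*}(s)\mu(s)\tau(\overline{\chi^*})\widehat\rho(\chi^*)$.
\item[(c)] If $\chi=(\cdot/g)\psi$ is primitive and $g=g(\chi)$, then
 \[
  D_\chi(n)=\omega_\chi\,g^{-1/2}c_g(n)D_\psi(n),\qquad D_\psi(n)\ll1,
 \]
 where $|\omega_\chi|=1$ and $c_g$ is Ramanujan's sum.
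\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $a\mapsto a+q/p$ permutes the reduced residues, fixes
$\chi(a)$, and multiplies $e(am/q)$ by $e(m/p)$. It multiplies $a$ by a
unit of order $p$. For odd $p$ this unit is a square, so $G(a,q)$ is
fixed too.

(b) Both sums factor by the Chinese remainder theorem; compare
\cite[Lemma 3.2]{Zhao}. At $p\mid s$ the factor of $D_\chi(n)$ is
$\#\{x\bmod p:x^2\equiv n\}-1$. In $S_\chi$ the modulus $s$ contributes
$c_s(m)$, which equals $\mu(s)$ when $m$ is rough and $s<z$.

(c) Up to a unimodular constant, $D_\chi(n)$ is the product of its local
factors. For odd $p$ we have $G(a,p^j)=(a/p)^jG(1,p^j)$ and
$|G(1,p^j)|=p^{j/2}$. At $p\mid g$ the factor is therefore
$G(1,p)c_p(n)/p$. At any other odd $p^j\,\Vert\,q$, the component of
$\chi$ stays primitive after twisting by $(\cdot/p)^j$, so the factor
has modulus at most $1$. Finally $2^{-j/2}G(a,2^j)$ is a bounded
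combination of characters modulo $8$, and these preserve primitivity
when $j\geq4$. So the factor at $2$ is bounded.
\end{proof}

\begin{lemma}\label{lem:series}
For nonsquare $n\in[3X,4X]$ we have $\mathfrak S(n)\gg1/\log X$ and
\[
 \sum_{s<z,\ s\text{ odd}}\frac{\mu(s)}{\varphi(s)}\Bigl(\frac ns\Bigr)
 =\mathfrak S(n)+O(X^\eps z^{-1/10}).
\]
\end{lemma}

\begin{proof}
The Dirichlet series of the summand, in the variable $\xi$, is
$H(\xi)/L(1+\xi,(4n/\cdot))$. The Euler factors of $H$ are
$1+O(p^{-2-\Re\xi})$, so $H\ll1$ for $\Re\xi\geq-1/10$, and
$H(0)\asymp1$. The lower bound follows from $L(1,(4n/\cdot))\ll\log X$.
The asymptotic follows from Perron's formula and \eqref{eq:L}, on moving
the contour to $\Re\xi=-1/10$.
\end{proof}

\begin{lemma}\label{lem:major}
We have
$\sum_{n\in\EE}R_1(n)=S(0)\sum_{n\in\EE}\mathfrak S(n)+O(ZX^{1-\delta+\eps})$.
\end{lemma}

\begin{proof}
We divide the characters in \eqref{eq:expand} into three groups.

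\emph{Characters as in Lemma~\ref{lem:local}{\rm(a)}.} Assign to each
one such prime $p$. Only $p\geq z$ can contribute, because $\rho$ is
supported on rough integers. Let $Z'_p$ count the multiples of $p$ in
$\EE$, so that $\sum_{p\geq z}Z'_p\ll Z$. For each $p$ restrict $m$ and
$n$ to multiples of $p$, and apply Cauchy's inequality, \eqref{eq:LS}
and Lemma~\ref{lem:sparse}. The total is
\[
 \ll X^{1+\eps}\sum_{z\leq p\leq P}\frac{(PZ'_p)^{1/2}+Z'_p}{p^{1/2}}
 \ll X^{1+\eps}\bigl((PZ)^{1/2}+Zz^{-1/2}\bigr),
\]
which is acceptable by \eqref{eq:sizes}.

\emph{The other characters with $s\geq z$.} Restrict to $V\leq s<2V$,
where $z\leq V\leq P$. By the same three inequalities and
Lemma~\ref{lem:local}(b), the square of the modulus of their
contribution is
\[
 \ll\frac{X^{2+\eps}}V\sum_{s\text{ odd}}e^{-s/V}
 \sum_{n,n'\in\EE}\Bigl(\frac{nn'}s\Bigr)d_P(n-n').
\]
Here we extended the sum over $s$, as the inner sum is nonnegative. If
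$nn'$ is not a square, Mellin inversion and \eqref{eq:L} bound the sum
over $s$ by $O(V^{9/10}X^\eps)$. There are $O(ZX^{1/2})$ pairs with
$nn'$ a square. The display is thus
\[
 \ll X^{2+\eps}(PZ+ZX^{1/2}+Z^2z^{-1/10})\ll Z^2X^{2-1/200+\eps},
\]
which is acceptable because $\delta\leq1/400$.

\emph{The other characters with $s<z$.} These contribute
\[
 \sum_{\substack{s<z\\ s\text{ odd}}}\frac{\mu(s)}{\varphi(s)}
 \sum_{\substack{r\leq P/s\\(r,s)=1}}\ \sideset{}{^*}\sum_{\chi\bmod r}
 \frac{\tau(\bar\chi)}{\varphi(r)}\,\widehat\rho(\chi)
 \sum_{n\in\EE}\Bigl(\frac ns\Bigr)D_\chi(n).
\]
By Lemma~\ref{lem:series}, $r=1$ gives the main term. Sort the remaining
characters into the families $\FF(g,Q)$, with $Q\leq P/g$ a power of
$2$. For fixed $s,g,Q$, Lemma~\ref{lem:local}(c) puts the sum over
$\chi$ in the form $\sum u_\chi\widehat\rho(\chi)$ with
\[
 u_\chi\ll\frac{X^\eps}{Q^{1/2}}\Bigl|\sum_{n\in\EE}\gamma_nD_\psi(n)\Bigr|,
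 \qquad\gamma_n=\Bigl(\frac ns\Bigr)\frac{c_g(n)}g .
\]
We have $|\gamma_n|\leq(g,n)/g\leq1$. Put $Z_g=\sum_{n\in\EE}(g,n)/g$.
Then $u_\chi\ll X^\eps Q^{-1/2}Z_g$, and
$\sum|u_\chi|^2\ll X^\eps(QZ_g+Z_g^2)$ by Lemma~\ref{lem:sparse}. So
(iii) gives
\[
 \sum_\chi u_\chi\widehat\rho(\chi)
 \ll X^{1-\delta+\eps}\bigl(Z_g+(PZ_g/g)^{1/2}\bigr).
\]
Since $\sum_{g\leq P}Z_g\ll ZX^\eps$ and $P\leq Z$, the sum over $g$ is
$O(ZX^{1-\delta+\eps})$. The sums over $s$ and $Q$ cost only logarithms.
\end{proof}

\section{Character sums and resonant vectors}

\subsection{Two estimates for character sums}

Let $y=(y_0,\dots,y_k)$ have nonnegative entries with sum $1$. Call $y$
\emph{resonant} if there is another such vector $\pi$ for which every
$J\in\Z_{\geq0}^{k+1}$ satisfies
\begin{equation}\label{eq:res}
 J\cdot\pi<1\quad\Longrightarrow\quad J\cdot y\leq\theta(1+J\cdot\pi).
\end{equation}
Each of these conditions is closed in $(y,\pi)$, so the resonant vectors
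form a compact set.

\begin{lemma}\label{lem:II}
Let $\mathcal K$ be a compact set of nonresonant vectors. If $\delta$ is
small and $X$ is large in terms of $\mathcal K$, then the following
holds. Let $y\in\mathcal K$, and let each $b_i$ be supported on
$[1,X^{y_i+\delta}]$ with $|b_i|\leq X^\delta$. Then
\[
 \|b_0*\dots*b_k\|_{g,Q}\leq X^{1-\delta}\qquad(X^{1/200}\leq Q\leq P).
\]
\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples with $\delta\to0$ and
$X\to\infty$. Write $Q=X^\kappa$. Characters with some
$|\widehat b_i(\chi)|<X^{-2}$ contribute $O(1)$ to the seminorm. Divide
the rest into $O(\log^{k+1}X)$ sets according to the dyadic sizes of the
$|\widehat b_i(\chi)|$. One of these sets, say with $X^\nu$ elements and
$|\widehat b_i(\chi)|\asymp X^{y_i-\lambda_i/2}$, satisfies
\[
 \min(X^{\nu-\kappa/2},X^{\nu/2})\,X^{1-|\lambda|/2}\geq X^{1-o(1)},
 \qquad|\lambda|=\sum_i\lambda_i.
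\]
Pass to a subsequence on which $y,\kappa,\nu,\lambda$ converge, and keep
these letters for the limits. Then $y\in\mathcal K$,
$0<\kappa\leq\theta$, $\lambda_i\geq0$, and
\begin{equation}\label{eq:lower}
 \nu\geq|\lambda|,\qquad2\nu\geq\kappa+|\lambda|.
\end{equation}

For fixed $J$, the product $\prod_i\widehat b_i(\chi)^{J_i}$ is a
character sum of length $X^{J\cdot y+o(1)}$ with coefficients at most
$X^{o(1)}$. Absorb $(\cdot/g)$ into the coefficients and apply the large
sieve to the characters $\psi$, whose conductors are below $2Q$. This
gives
\begin{equation}\label{eq:upper}
 \nu\leq J\cdot\lambda+\max(2\kappa-J\cdot y,\,0).
\end{equation}
The choice $J=(1,\dots,1)$ and \eqref{eq:lower} show that
$\nu=|\lambda|\geq\kappa$. Put $\pi=\lambda/|\lambda|$. If
$J\cdot\pi<1$, then \eqref{eq:upper} gives
\[
 J\cdot y\leq2\kappa-(1-J\cdot\pi)|\lambda|\leq\kappa(1+J\cdot\pi).
\]
So $y$ is resonant, a contradiction.
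\end{proof}

A long smooth factor is handled by the usual reflection argument.

\begin{lemma}\label{lem:I}
Fix a smooth $\phi$ supported on $[1/2,2]$. Let $1\leq U\leq4X$,
$|t|\leq X^\delta$ and $b_1(u)=u^{it}\phi(u/U)$. Let $b_2$ be supported
on $[1,4X/U]$ with $|b_2|\leq X^\delta$. Then
\[
 \|b_1*b_2\|_{g,Q}^2\ll X^{O(\delta)}
 \bigl(X^{1+2\theta}+X^{2+\theta}U^{-2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be primitive with conductor $r\in(R,2R]$, where
$1\leq R\leq P$. Let $\Phi$ be the Fourier transform of $x^{it}\phi(x)$.
Poisson summation gives
\[
 |\widehat b_1(\chi)|=\frac U{\sqrt r}
 \Bigl|\sum_{h\neq0}\bar\chi(h)\Phi(hU/r)\Bigr|.
\]
The derivative $\Phi'$ is bounded, and decays rapidly beyond $X^\delta$.
With $H=X^{2\delta}R/U$, partial summation therefore gives
\[
 \widehat b_1(\chi)\ll\frac{U^2}{R^{3/2}}\int_0^H
 \Bigl|\sum_{1\leq h\leq x}\chi(h)\Bigr|\,dx+X^{-10}.
\]
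The product of the inner sum with $\widehat b_2(\chi)$ has length
$O(X^{1+2\delta}R/U^2)$. By Minkowski's inequality and the large sieve,
\[
 \sum_\chi|\widehat b_1(\chi)\widehat b_2(\chi)|^2
 \ll X^{O(\delta)}\,\frac{U^2}R\Bigl(R^2+\frac{XR}{U^2}\Bigr)\frac{XR}{U^2}.
\]
Sum over dyadic $R$, and use
$\|b\|_{g,Q}^2\leq\sum_\chi|\widehat b(\chi)|^2$.
\end{proof}

\subsection{Properties of resonant vectors}

Let $y$ be resonant with positive entries, and put $Y=33y$, $v=16\pi$
and $w=Y-v$. Then $\sum v_i=16$, $\sum w_i=17$, and \eqref{eq:res}
becomes
\begin{equation}\label{eq:knap}
 J\cdot v<16\quad\Longrightarrow\quad J\cdot w\leq16.
\end{equation}

\begin{lemma}\label{lem:weights}
For every $i$ we have $v_i>0$ and $w_i\geq1$. If $Y_i\leq8$, then
$w_i\leq\min(4,5Y_i/9)$. In particular $y_i\geq3/55>1/19$ for every $i$.
\end{lemma}

\begin{proof}
Let $\mathbf e_i$ be the $i$th unit vector. If $v_i=0$, a large multiple
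of $\mathbf e_i$ violates \eqref{eq:knap}. So $v_i>0$, and
$J=(1,\dots,1)-\mathbf e_i$ gives $w_i\geq1$. Now let $Y_i\leq8$. If
$v_i\geq4$, then $w_i\leq4\leq v_i$. Otherwise there is an integer
$j\geq4$ with $jv_i<16\leq(j+1)v_i$, and $J=j\mathbf e_i$ gives
$w_i\leq16/j\leq\min(4,5v_i/4)$. Both cases give the stated bound, and
hence $Y_i\geq9/5$.
\end{proof}

Let $\mathcal R_k$ be the set of $(y_1,\dots,y_k)\in(0,\theta/2]^k$ for
which $y_0=1-y_1-\dots-y_k$ is positive and $(y_0,\dots,y_k)$ is
resonant. Let $N_k=4^k-4\cdot3^k+6\cdot2^k-4$, the number of ordered
partitions of a $k$-element set into four nonempty blocks.

\begin{lemma}\label{lem:loss}
We have
\[
 \mathcal L:=\sum_{k\geq4}\frac{N_k}{k!}\int_{\mathcal R_k}
 \frac{dy_1\cdots dy_k}{y_1\cdots y_k}<0.93.
\]
\end{lemma}

\begin{proof}
We work with $Y_1,\dots,Y_k\leq8$. We discard the null set on which
$Y_i=Y_j$ or $Y_i+Y_j=Y_l$ for some distinct indices.

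\emph{Structure.} Group the indices $1,\dots,k$ into $r$ classes
according to the value of $v_i$. The \emph{leader} of a class is its
index with the largest $Y_i$. Let $U_\alpha,V_\alpha,W_\alpha$ be the
values of $Y,v,w$ at the leaders, ordered so that $V_1<\dots<V_r$, and
put $U_0=V_0=W_0=0$. Every other index $i$ in class $\alpha$ has
$Y_i=U_\alpha-x_i$ and $w_i=W_\alpha-x_i$ with $x_i>0$. Put
$m=1+\sum x_i$. We claim that for $d\in\Z^r$ with all $d_\alpha\leq1$,
\begin{equation}\label{eq:margin}
 d\cdot V>0\quad\Longrightarrow\quad d\cdot W\geq m.
\end{equation}
Let $k_\alpha$ be the size of class $\alpha$. Let $J$ take the index $0$
once and the leader of class $\alpha$ exactly $k_\alpha-d_\alpha$ times.
Then $J\cdot v=16-d\cdot V$ and $J\cdot w=16+m-d\cdot W$, so
\eqref{eq:margin} follows from \eqref{eq:knap}.

In particular $W_\alpha-W_{\alpha-1}\geq m$. With
Lemma~\ref{lem:weights} this gives
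\begin{equation}\label{eq:m}
 m\leq\frac4r,\qquad m\leq\frac{5U_\alpha}{9\alpha},\qquad
 m\leq U_\alpha-U_{\alpha-1}\qquad(1\leq\alpha\leq r).
\end{equation}
If $r=4$, then $W=(1,2,3,4)$. Taking $d=\pm(1,1,-1,0)$ in
\eqref{eq:margin} gives $V_1+V_2=V_3$ and so $U_1+U_2=U_3$, which we
excluded. Hence $r\leq3$, and $m>1$ because $k\geq4$.

If $r=3$, the three increments of $W$ have sum at most $4<4m$, so each
lies in $[m,2m)$. For $d=(-2,1,0)$, $(1,-2,1)$ and $(1,1,-1)$, the
number $d\cdot W$ is a difference of two increments. Thus $d\cdot V\leq0$
by \eqref{eq:margin}. The three vectors sum to zero, so $d\cdot V=0$ for
each of them, that is, $V_\alpha=\alpha V_3/3$. Since $V_3\geq4U_3/9$,
we obtain
\begin{equation}\label{eq:m3}
 m\leq U_\alpha-U_{\alpha-1}-\tfrac4{27}U_3\qquad(r=3,\ 1\leq\alpha\leq3).
\end{equation}

\emph{Reduction to the leaders.} Let $1+s$ be the least of the upper
bounds for $m$ in \eqref{eq:m} and, when $r=3$, in \eqref{eq:m3}. Put
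$\beta=\sum_\alpha1/U_\alpha$. All integrals over $U$ below are over the
region $s>0$, $U_r\leq8$. There are $k!/(k-r)!$ ordered choices of
leaders. The $n=k-r$ other variables contribute at most
\[
 \int_{x_i>0,\ \sum x_i\leq s}\ \prod_{i=1}^n
 \Bigl(\sum_\alpha\frac1{U_\alpha-x_i}\Bigr)dx
 \leq\frac{(s\beta)^n}{n!\,(1-s/U_1)},
\]
because $\prod_i(1-x_i/U_1)\geq1-s/U_1$. Therefore
\[
 \mathcal L\leq\sum_{r=1}^3\int\frac{\Psi_r(s\beta)}{1-s/U_1}\,
 \frac{dU_1\cdots dU_r}{U_1\cdots U_r},\qquad
 \Psi_r(x)=\sum_{k\geq4}\frac{N_k\,x^{k-r}}{(k-r)!^2}.
\]
We have $N_4=24$, $N_5=240$, and $N_{k+1}\leq7N_k$ for $k\geq5$. Also
$7/(4-r+j)^2\leq10/(j(5-r)^2)$ for $j\geq1$, since
$(4-r+j)^2\geq4(4-r)j$. Comparing ratios of consecutive coefficients
gives
\[
 \Psi_r(x)\leq\frac{24\,x^{4-r}}{(4-r)!^2}\exp\Bigl(\frac{10x}{(5-r)^2}\Bigr).
\]
By \eqref{eq:m} we have $s/U_\alpha\leq\frac5{9\alpha}(1-\frac r4)$. So
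for $r=1,2,3$ the factor $\exp(10s\beta/(5-r)^2)/(1-s/U_1)$ is at most
\[
 \tfrac{12}7e^{25/96},\qquad\tfrac{18}{13}e^{25/54},\qquad
 \tfrac{36}{31}e^{275/432},
\]
respectively. Each of these is below $9/4$. Hence
\begin{equation}\label{eq:three}
 \mathcal L\leq\tfrac94\bigl(\tfrac23I_1+6I_2+24I_3\bigr),\qquad
 I_r=\int(s\beta)^{4-r}\frac{dU_1\cdots dU_r}{U_1\cdots U_r}.
\end{equation}

\emph{The three integrals.} With $t=1-1/R$, put
\[
 G_j(R)=\int_1^R\Bigl(1-\frac1x\Bigr)^j\frac{dx}x
 =\log R-\sum_{i=1}^j\frac{t^i}i .
\]
For $r=1$ we have $s\beta\leq5/9-1/U_1$, so
\[
 I_1\leq(5/9)^3G_3(40/9)<0.045.
\]

For $r=2$ put $u=U_1/U_2\in[9/40,7/8]$ and $c=\frac59\min(u,\frac12)$.
Then $s\leq cU_2-1$, and integration over $U_2$ gives
\[
 I_2\leq\int_{9/40}^{7/8}c^2G_2(8c)\Bigl(1+\frac1u\Bigr)^2\frac{du}u.
\]
On $[1,20/9]$ we have $2G_2(R)\leq2t^3/(3(1-t))\leq t^2=RG_2'(R)$, so
$G_2(R)/R^2$ increases there. It follows that
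\begin{align*}
 I_2&\leq\Bigl(\frac5{18}\Bigr)^2G_2\Bigl(\frac{20}9\Bigr)
 \biggl(\int_{9/40}^{1/2}16u(1+u)^2\,du
 +\int_{1/2}^{7/8}\frac{(1+u)^2}{u^3}\,du\biggr)\\
 &<\Bigl(\frac5{18}\Bigr)^2\cdot0.0973\cdot(3.047+3.621)<0.051.
\end{align*}

For $r=3$ fix $U_3$ and put $\Delta=5U_3/9-3\leq13/9$. By
\eqref{eq:m3}, $s$ is at most the least of the three numbers
$U_\alpha-U_{\alpha-1}-4U_3/27-1$, whose sum is $\Delta$. Hence
\[
 \int s\,dU_1dU_2\leq\int_0^{\Delta/3}\frac{(\Delta-3x)^2}2\,dx
 =\frac{\Delta^3}{18}.
\]
Also $\beta/(U_1U_2U_3)\leq\frac{11}{36}(\frac59)^4$, since
$U_\alpha\geq9\alpha/5$. Thus
\[
 I_3\leq\frac{11}{36}\Bigl(\frac59\Bigr)^4\cdot\frac95\cdot
 \frac{(13/9)^4}{72}<0.0032.
\]
Now \eqref{eq:three} gives $\mathcal L<\frac94(0.03+0.306+0.0768)<0.93$.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:minorant}]
Let $0<\eta<1/200$ be a small constant. It is fixed in Step 2, before
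$\delta$ is chosen.

\emph{Step 1: an identity.} Let $\mathbf r$ be the indicator of the
rough integers, and put $\Lambda_z=\Lambda\mathbf r$ and
$M=X^{\theta/2+\eta}$. Fix a smooth $h$ with values in $[0,1]$, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
 \sigma(n)=\mathbf r(n)h(n/M)\mathbf1_{n>1},\qquad
 \ell(n)=\mathbf r(n)\bigl(1-h(n/M)\bigr).
\]
The relation $\mathbf r*\Lambda_z=\mathbf r\log$ says that
$\Lambda_z=\sigma\log+\ell\log-\ell*\Lambda_z-\sigma*\Lambda_z$. Apply
this four times. The terms $\sigma^{*j}*(\sigma\log)$ with $j\leq3$
vanish beyond $(2M)^4<X$. So on $[X,2X]$ we have
\begin{equation}\label{eq:identity}
 \Lambda_z=\sigma^{*4}*\Lambda_z+C,\qquad
 C=\sum_{j=0}^3(-1)^j\sigma^{*j}*(\ell\log-\ell*\Lambda_z).
\end{equation}
On squarefree $m$, the first term equals
\[
 A(m)=\sum_{k\geq4}\frac1{k!}\sum_{B_1,\dots,B_4}\
 \sum_{\substack{m=p_0p_1\cdots p_k\\p_i\geq z}}\log p_0\,
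 \prod_{j=1}^4h\Bigl(\frac1M\prod_{i\in B_j}p_i\Bigr).
\]
Here $(B_1,\dots,B_4)$ runs over the $N_k$ ordered partitions of
$\{1,\dots,k\}$ into nonempty blocks, and only $k\leq20$ occurs.

Split $p_1,\dots,p_k$ into dyadic ranges $[X^{y_i},2X^{y_i})$, and put
$y_0=1-y_1-\dots-y_k$. Every box that contributes has all $y_i\geq1/21$.
Call the box \emph{bad} if $(y_0,\dots,y_k)$ is at distance less than
$\eta$ from a resonant vector, and \emph{good} otherwise. Write
$A=A_{\rm bad}+A_{\rm good}$ accordingly. Fix a smooth $f\geq0$
supported on $[1,2]$ with $\int f=1$, and define
\[
 \rho(m)=f(m/X)\,\mu^2(m)\bigl(\Lambda_z(m)-A_{\rm bad}(m)\bigr).
\]
We have $A_{\rm bad}\geq0$, and a rough $m\leq2X$ has $O(1)$ divisors.
This proves (i).

\emph{Step 2: the mean value.} Sum over $p_0$ by the prime number
theorem and over the other primes by Mertens' theorem. This gives
\[
 \limsup_{X\to\infty}\frac1X\sum_mf(m/X)A_{\rm bad}(m)
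 \leq\sum_{k=4}^{20}\frac{N_k}{k!}\int_{\mathcal R_k(\eta)}
 \frac{dy_1\cdots dy_k}{y_1\cdots y_k}.
\]
Here $\mathcal R_k(\eta)$ is the compact set on which
$y_0,\dots,y_k\geq1/21$ and $y_1,\dots,y_k\leq\theta/2+2\eta$, and $y$
is at distance at most $2\eta$ from a resonant vector. As $\eta\to0$,
these sets decrease to a subset of $\mathcal R_k$. By
Lemma~\ref{lem:loss} we can fix $\eta$ so that the right side is below
$0.94$. Since $\sum_pf(p/X)\log p\sim X$, (ii) follows.

\emph{Step 3: small $Q$.} Only $O(X/z)$ rough integers up to $2X$ fail
to be squarefree. We may therefore drop the factor $\mu^2$ and apply
\eqref{eq:PNT}, both to $\Lambda_z$ and to the variable $p_0\geq z$ in
$A_{\rm bad}$. This gives $\widehat\rho(\chi)\ll X^{1+\eps}z^{-1/8}$ for
$\chi\in\FF(g,Q)$. The family has $O(Q^2)$ members, so
$\|\rho\|_{g,Q}\ll QX^{1-1/160+\eps}$. This proves (iii) for
$Q\leq X^{1/200}$, once $\delta<1/800$.

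\emph{Step 4: large $Q$.} Let $X^{1/200}<Q\leq P$. By
\eqref{eq:identity}, $\rho$ differs from $f(\cdot/X)(A_{\rm good}+C)$ by
a sequence of size $O(\log X)$ supported on $O(X/z)$ integers. The large
sieve bounds the seminorm of that sequence by $X^{1+\eps}z^{-1/2}$. It
remains to obtain a power saving for $A_{\rm good}$ and for $C$. Losses
of powers of $\log X$ are absorbed by decreasing $\delta$ at the end.

In a good box, the arguments of $f$ and $h$ vary within bounded ratios.
Mellin inversion therefore separates the primes at bounded cost. Now
Lemma~\ref{lem:II} applies, with $\mathcal K$ the set of vectors at
distance at least $\eta$ from all resonant ones.

The function $C$ is a sum of $O(1)$ terms $\gamma*(\ell\log^i)$, with
$i\in\{0,1\}$ and $\gamma\ll\log X$. By M\"obius inversion and a smooth
dyadic partition,
\[
 \ell(n)\log^in=\sum_N\phi_N(n/N)\sum_{du=n}\mu(d)\qquad(n\leq2X).
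\]
Here $d$ has only prime factors below $z$, and $N\gg M$ takes
$O(\log X)$ values. Each $\phi_N$ is supported on $[1/2,2]$ and has
$j$th derivative $O_j(\log X)$.

If $d\leq X^{\eta/2}$, then $u\gg X^{\theta/2+\eta/2}$. Insert a smooth
dyadic partition in $u$, and separate the variables in $f$ and $\phi_N$
by Mellin inversion. The Mellin integrals may be cut off at height
$X^\delta/2$. Lemma~\ref{lem:I} bounds the squared seminorm of each
resulting sequence by $X^{O(\delta)}(X^{65/33}+X^{2-\eta})$, which is
enough.

If $d>X^{\eta/2}$, multiply the prime factors of $d$ in increasing order
until the product $d_1$ first exceeds $X^{\eta/2}$, and write
$d=d_1d_2$. Then $X^{\eta/2}<d_1\leq X^{\eta/2}z\leq X^{1/19}$. The only
arithmetic condition linking $d_1$ and $d_2$ is that the largest prime
factor of $d_1$ is below the least prime factor of $d_2$; we read the
latter as $\lceil z\rceil$ if $d_2=1$. Fourier inversion removes this
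inequality between integers at the cost of a factor $O(\log X)$. Split
$d_1$ dyadically, separate $f$ and $\phi_N$ as before, and merge all the
variables other than $d_1$. We obtain sequences $b_0*b_1$ as in
Lemma~\ref{lem:II}, with $\eta/3\leq y_1\leq1/19$. These vectors form a
compact set, and none is resonant by Lemma~\ref{lem:weights}. So
Lemma~\ref{lem:II} completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Cauchy's inequality, Lemma~\ref{lem:minor} and \eqref{eq:sizes},
\[
 \sum_{n\in\EE}|R(n)-R_1(n)|\ll(ZX^{3+\eps}/P)^{1/2}
 \leq ZX^{1-\delta/2+\eps}.
\]
Combine this with Lemma~\ref{lem:major}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho$ from Theorem~\ref{thm:minorant}. Let $\EE$ be the set of
nonsquares in $[3X,4X]$ that are not a prime plus a square. By (i) we
have $R(n)\leq0$ on $\EE$. If $Z=|\EE|\geq X^{17/33}$, then
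Theorem~\ref{thm:transfer}, (ii) and Lemma~\ref{lem:series} give
$\sum_{n\in\EE}R(n)\geq cZX/\log X$ with $c>0$ for large $X$. This is
impossible, so $|\EE|<X^{17/33}$. Sum this bound over a geometric
sequence of scales and add the $O(X^{1/2})$ squares.
\end{proof}

\section{Concluding remark}

We have not reached the exponent $1/2+\eps$, which would be best
possible. The argument of Section 2 works for any $\theta<1/2$ after
adjusting the constants, so the obstacle lies in the minorant. Taking
$\pi=y$ in \eqref{eq:res} shows that any fixed vector with positive
entries becomes resonant once $\theta$ is close enough to $1/2$. For
instance, $(1/5,\dots,1/5)$ is resonant for all $\theta\geq4/9$. Thus
Lemma~\ref{lem:II} gives nothing in the limit. A sufficient replacement
would be a power saving over the large sieve,
\[
 \sum_{1<q\leq X^{1/2-\eps}}\ \sideset{}{^*}\sum_{\chi\bmod q}
 \Bigl|\sum_m\Lambda(m)f(m/X)\chi(m)\Bigr|^2\ll X^{2-c(\eps)},
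\]
which we have not been able to deduce from \eqref{eq:Z}. We stopped at
$\theta=16/33$ because there Lemma~\ref{lem:loss} involves at most three
classes. We do not claim that this value exhausts the method.

\end{document}
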